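\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{The price of model selection with dependent Gaussian errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the mean of a Gaussian vector with an arbitrary covariance matrix $\Sigma$, using a collection of models with weights $\pi_m$. The known general oracle inequalities charge each model a multiple of $\rho\log(1/\pi_m)$, where $\rho$ is the spectral radius of $\Sigma$. We show that the right charge is $\Psi(\log(1/\pi_m))$, where $\Psi(x)$ is obtained by reverse water-filling and is comparable to the sum of the $2x$ largest eigenvalues of $\Sigma$. We first prove that the theorem of Caron, Dedecker and Michel holds with this smaller penalty. We then build estimators that satisfy oracle inequalities with leading constant one. Finally, we prove matching lower bounds for every $\Sigma$. The minimax price of aggregating $M$ linear models is $\Psi(\log M)$ up to universal constants. For $M$ points it is $(1+o(1))\Psi(\log M)$, uniformly in $\Sigma$ and in the dimension. For long range dependent errors the gain is polynomial, and it yields penalties for irregular partitions.
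\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y=t^*+\varepsilon,\qquad \varepsilon\sim\mathcal N_n(0,\Sigma),
\end{equation}
where $t^*\in\R^n$ is unknown and $\Sigma$ has spectral radius $\rho$. We are given models $\{S_m,\,m\in\M\}$ with weights $\pi_m=e^{-L_m}$. The least squares estimator $\hat t_m$ on $S_m$ has quadratic risk $b_m+v_m$, where $b_m$ is the squared distance from $t^*$ to $S_m$ and $v_m$ is the variance term. We ask how much must be added to this risk when the best model is unknown.

For $\Sigma=\sigma^2I$ the answer is a multiple of $\sigma^2L_m$. Birg\'e and Massart \cite{BM} reached it by penalization, and Leung and Barron \cite{LB} by exponential weighting. Lower bounds are given in \cite{Tsy,Bel}, and \cite{Peng} contains a recent account of this case.

For a general $\Sigma$, Caron, Dedecker and Michel \cite[Theorem 2.1]{CDM} studied the criterion
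\begin{equation}\label{crit}
\hat m\in\argmin_{m\in\M}\big\{\|Y-\hat t_m\|^2+\pen(m)\big\}.
\end{equation}
They proved that, for $K>1$, any penalty such that
\begin{equation}\label{oldpen}
\pen(m)\ge K\big(\sqrt{v_m+\rho}+\sqrt{2\rho L_m}\big)^2
\end{equation}
gives a risk at most $C_K(\min_m\{b_m+v_m+\pen(m)\}+\rho)$. A related penalty appears in \cite{Gen}, and \eqref{oldpen} is still the starting point of the recent paper \cite{CDM26}. For aggregated estimators, the best general bound that we know is due to Dalalyan and Salmon \cite[Theorem 1(ii)]{DS}:
\begin{equation}\label{ds}
\E\|\tilde t-t^*\|^2\le\min_{m}\{b_m+v_m+4\rho L_m\}.
\end{equation}
The special case of a diagonal $\Sigma$ and coordinate subspaces is studied in \cite{CR}.

Both \eqref{oldpen} and \eqref{ds} price $L_m$ as if the noise had variance $\rho$ in every direction. This is costly when $\Sigma$ has few large eigenvalues, as happens under long memory. We replace $2\rho L_m$ by $\Psi(L_m)$, where
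\begin{equation}\label{Psi}
\Psi(x)=\max\Big\{\sum_{i=1}^n\lambda_i(1-e^{-2x_i})\ :\ x_i\ge0,\ \sum_{i=1}^n x_i\le x\Big\}
\end{equation}
and the $\lambda_i$ are the eigenvalues of $\Sigma$. One always has $\Psi(x)\le 2\rho x$. The quantity $\tr\Sigma-\Psi(x)$ is Shannon's distortion-rate function of $\varepsilon$ \cite[Chapter 10]{CT}, so $\Psi(x)$ is the part of the noise energy that $x$ nats can describe. Our results are as follows.

\begin{itemize}
\item The theorem of \cite{CDM} holds as soon as $\pen(m)\ge K(\sqrt{v_m}+\sqrt{\Psi(L_m)})^2$. It extends to sub-Gaussian errors with $2\Psi$ in place of $\Psi$ (Theorem \ref{th:sel}).
\item Aggregation removes the leading constant. Up to an additive multiple of $\rho$, one can reach $b_m+K(\sqrt{v_m}+\sqrt{\Psi(L_m)})^2$ for any $K>1$. One can also reach $b_m+v_m+5\Psi(L_m)$ (Theorem \ref{th:agg}).
\item The function $\Psi$ is optimal for every $\Sigma$, and so is the condition on $K$, in the sense that no $K<1$ is possible. The bound $\min_m(b_m+v_m)+\Psi(\log M)$ is attainable and asymptotically exact for $M$ points. It is false for $M$ linear subspaces, where the constant in front of $\Psi$ lies between $1.25$ and $3.2$ (Theorem \ref{th:low}).
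\end{itemize}

Section \ref{sec:gen} states these results. Section \ref{sec:reg} applies them to regression with long memory. Section \ref{sec:disc} lists what remains open. The proofs are in Section \ref{sec:proofs}, where the borrowed techniques are credited as they appear.

\section{Optimal oracle inequalities for an arbitrary covariance matrix}\label{sec:gen}

\subsection{General setting}

The norm $\|\cdot\|$ is the Euclidean norm; dividing by $n$ gives the normalization of \cite{CDM}. The eigenvalues of $\Sigma\ne0$ are $\rho=\lambda_1\ge\dots\ge\lambda_n\ge0$, and we put $\lambda_i=0$ for $i>n$. The collection $\M$ is finite. The models $S_m$ are affine subspaces, so both linear subspaces and single points are allowed. Let $P_m$ be the orthogonal projection on the direction of $S_m$, and put
\[
\hat t_m=\Proj_{S_m}(Y),\qquad b_m=\|t^*-\Proj_{S_m}(t^*)\|^2,\qquad v_m=\tr(P_m\Sigma).
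\]
The weights satisfy $\pi_m>0$ and $\sum_m\pi_m\le1$, and $L_m=\log(1/\pi_m)$. All risk bounds hold for every $t^*\in\R^n$.

For $\theta>0$ and $y\ge0$, define
\[
\psi(\theta)=\sum_{i:\lambda_i>\theta}\Big(\lambda_i-\theta-\theta\log\frac{\lambda_i}\theta\Big)\ge 0,\qquad
\Lambda(y)=\sum_{i\le\lfloor y\rfloor}\lambda_i+(y-\lfloor y\rfloor)\lambda_{\lfloor y\rfloor+1}.
\]
For $x\ge0$, the water level $\theta(x)$ is the unique $\theta\in(0,\rho]$ such that $\frac12\sum_{i:\lambda_i>\theta}\log(\lambda_i/\theta)=x$. The following facts are elementary.

\begin{lem}\label{lem:Psi}
The function $\Psi$ is concave and nondecreasing, and
\begin{gather}
\Psi(x)=\min_{\theta>0}\{2\theta x+\psi(\theta)\}=2\theta(x)x+\psi(\theta(x))=\sum_i(\lambda_i-\theta(x))_+,\label{dual}\\
(1-e^{-1})\Lambda(2x)\le\Psi(x)\le\Lambda(2x)=\inf_{\theta>0}\Big\{2\theta x+\sum_i(\lambda_i-\theta)_+\Big\}\le2\rho x.\label{kyfan}
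\end{gather}
\end{lem}

\subsection{A model selection result}

\begin{theo}\label{th:sel}
Let $K>1$, and assume that for all $m\in\M$
\begin{equation}\label{newpen}
\pen(m)\ge K\Big(\sqrt{v_m}+\sqrt{\Psi(L_m)}\Big)^2 .
\end{equation}
Then the estimator selected by \eqref{crit} satisfies
\[
\E\|\hat t_{\hat m}-t^*\|^2\le C_K\Big(\min_{m\in\M}\{b_m+\pen(m)\}+\rho\Big),
\]
where $C_K$ depends only on $K$. If $\Psi$ is replaced by $2\Psi$ in \eqref{newpen}, the conclusion holds for any error vector such that $\E e^{\langle u,\varepsilon\rangle}\le e^{\langle u,\Sigma u\rangle/2}$ for all $u\in\R^n$.
\end{theo}

By \eqref{kyfan}, condition \eqref{oldpen} implies \eqref{newpen}. Theorem \ref{th:sel} therefore contains Theorem 2.1 of \cite{CDM}. The right side of \eqref{newpen} is monotone in $\Sigma$, so an upper bound on $\Sigma$ is enough to choose the penalty.

\subsection{Inequalities with leading constant one}

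The estimators of this subsection are functions of $Y$, $\Sigma$, the models and the weights. They are constructed explicitly in the proofs.

\begin{theo}\label{th:agg}
\begin{enumerate}
\item[(i)] For every $K>1$ there is an estimator $\tilde t$ such that
\[
\E\|\tilde t-t^*\|^2\le\min_{m\in\M}\Big\{b_m+K\Big(\sqrt{v_m}+\sqrt{\Psi(L_m)}\Big)^2\Big\}+C_K\rho,
\]
where $C_K$ depends only on $K$.
\item[(ii)] There is an estimator $\tilde t$ such that
\[
\E\|\tilde t-t^*\|^2\le\min_{m\in\M}\big\{b_m+v_m+5\Psi(L_m)\big\}+20\rho .
\]
\end{enumerate}
\end{theo}

Part (i) is better when $\Psi(L_m)$ dominates $v_m$, and part (ii) in the opposite case. Both come from bounds at a fixed water level, which have no residual term.

\begin{prop}\label{prop:fixed}
Let $\theta>0$.
\begin{enumerate}
\item[(i)] For every $s\in(0,1)$ there is an estimator with risk at most
\[
\min_{m\in\M}\Big\{b_m+\frac{v_m\log(1/s)+2\theta L_m+\psi(\theta)}{1-s}\Big\}.
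\]
If all the models are points, one may take $s=0$ and omit the term in $v_m$.
\item[(ii)] There is an estimator with risk at most
\[
\min_{m\in\M}\Big\{b_m+v_m+4\theta L_m+2\sum_i(\lambda_i-\theta)_+\Big\}.
\]
\end{enumerate}
\end{prop}

Inequality \eqref{ds} is the case $\theta=\rho$ of part (ii). Now take $M\ge2$ models with uniform weights and $v_m\le v$. Since $\log(1/s)\le(1-s)/s$, optimizing part (i) gives the risk bound
\[
\min_m b_m+\big(\sqrt v+\sqrt{\Psi(\log M)}\big)^2 ,
\]
in which every constant equals one.

\subsection{Optimality}

Following \cite{Tsy}, define the minimax price of aggregation by
\[
\mathcal P(\Sigma,M)=\sup_{S_1,\dots,S_M}\ \inf_{\tilde t}\ \sup_{t^*\in\R^n}\Big\{\E\|\tilde t-t^*\|^2-\min_{m\le M}(b_m+v_m)\Big\}.
\]
The first supremum is over lists of $M$ linear subspaces, and the infimum is over all estimators. Let $\mathcal P_0(\Sigma,M)$ be the same quantity for lists of $M$ points.

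\begin{theo}\label{th:low}
There are universal constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For all $n$, $\Sigma$ and $M\ge3$,
\[
\Big(1-C\sqrt{\tfrac{\log\log M}{\log M}}\Big)\Psi(\log M)\le\mathcal P_0(\Sigma,M)\le\Psi(\log M).
\]
The left side is also a lower bound for $\mathcal P(\Sigma,M)+\rho$.
\item[(ii)] For all $n$, $\Sigma$ and $M\ge2$,
\[
c\,\Psi(\log M)\le\mathcal P(\Sigma,M)\le3.2\,\Psi(\log M).
\]
\item[(iii)] There are arbitrarily large $M$ and $n$ such that, for $\Sigma=I_n$,
\[
\mathcal P(I_n,M)\ge2.5\log M\ge1.25\,\Psi(\log M).
\]
\end{enumerate}
\end{theo}

By (i), Theorem \ref{th:agg}(i) fails for every $K<1$, along any sequence of problems with $\Psi(\log M)/\rho\to\infty$. By (iii), one cannot have the constant one on $b_m$, $v_m$ and $\Psi$ at the same time. With general weights the additive term $\rho$ cannot be removed either; this is shown at the end of Subsection \ref{sub:low}.

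\section{Non parametric regression with long range dependent errors}\label{sec:reg}

We turn to the model $Y_i=f^*(i/n)+\varepsilon_i$, $1\le i\le n$, where $(\varepsilon_i)$ is a centered stationary Gaussian sequence. Functions are identified with their values on the design. In this section we write $\|\cdot\|_n^2=\|\cdot\|^2/n$ and use \eqref{crit} with this norm. We assume that
\begin{equation}\label{spec}
\Cov(\varepsilon_0,\varepsilon_k)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\omega}g(\omega)\,d\omega,\qquad 0\le g(\omega)\le\kappa|\omega|^{\gamma-1},
\end{equation}
for some $\gamma\in(0,1]$. A fractional Gaussian noise with Hurst index $H>1/2$ satisfies \eqref{spec} with $\gamma=2-2H$, and then $\rho\asymp n^{1-\gamma}$.

\subsection{Arbitrary collections of models}

\begin{lem}\label{lem:spec}
Under \eqref{spec}, $\Lambda(y)\le(\kappa/\gamma)\,n^{1-\gamma}y^\gamma$ for all $y\ge0$.
\end{lem}

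Let $d_m=\dim S_m$. We have $v_m\le\Lambda(d_m)$, $\Psi(L_m)\le\Lambda(2L_m)$ and $\rho=\Lambda(1)$. Theorem \ref{th:sel} thus gives the following.

\begin{Cor}\label{cor:gen}
Assume \eqref{spec}, and let $\pen(m)\ge K((d_m+2L_m)/n)^\gamma$ with $K>4\kappa/\gamma$. Then, for a constant $C$ depending only on $(K,\kappa,\gamma)$,
\[
\E\|\hat f_{\hat m}-f^*\|_n^2\le C\min_{m\in\M}\Big\{\inf_{f\in S_m}\|f^*-f\|_n^2+\pen(m)+n^{-\gamma}\Big\}.
\]
\end{Cor}

For a fractional Gaussian noise, \eqref{oldpen} requires a term of order $n^{-\gamma}L_m$, where we have $n^{-\gamma}L_m^\gamma$. Consider for instance regressograms on all partitions of the design into intervals. Give a partition with $D$ intervals the weight $2^{-D}\binom{n-1}{D-1}^{-1}$. A function with $D$ steps is then estimated with risk $O((D\log(en/D)/n)^\gamma)$. The bound from \eqref{oldpen} is larger by a factor $(D\log(en/D))^{1-\gamma}$, and it does not tend to zero when $D\ge n^\gamma$.

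\subsection{Irregular dyadic partitions}

The analysis of the Nile data in \cite{CDM} suggests the use of irregular partitions. We show that the penalty shape found there for regular partitions remains valid for all dyadic ones.

Let $\mathcal D_j$ be the set of intervals $((k-1)2^{-j},k2^{-j}]$, $1\le k\le 2^j$, and let $J=\lceil\log_2n\rceil$. Let $\M$ be the set of partitions of $(0,1]$ into intervals from $\mathcal D_0\cup\dots\cup\mathcal D_J$, and let $|m|$ be the number of intervals of $m$. The model $S_m$ consists of the piecewise polynomials of degree at most $r$ on $m$.

Write $E_I(f)$ for the uniform distance on $I$ from $f$ to the polynomials of degree at most $r$. For $\alpha>0$, put
\[
\mathcal V_\alpha(R)=\Big\{f:\ \sup_{j\ge0}\sum_{I\in\mathcal D_j}E_I(f)^{1/\alpha}\le R^{1/\alpha}\Big\}.
\]
For $\alpha\le r+1$, these classes contain the $\alpha$-H\"older functions and remain suitable if finitely many jumps are added. For $\alpha=1$, they contain the functions of bounded variation.

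\begin{Cor}\label{cor:dyadic}
Assume \eqref{spec}, and let $\pen(m)=K(|m|/n)^\gamma$ with $K>4(r+5)\kappa/\gamma$. Then, for all $\alpha,R>0$,
\[
\sup_{f^*\in\mathcal V_\alpha(R)}\E\|\hat f_{\hat m}-f^*\|_n^2\le C\,n^{-\frac{2\alpha\gamma}{2\alpha+\gamma}},
\]
where $C$ does not depend on $n$.
\end{Cor}

With the weights used in the proof, \eqref{oldpen} only gives $n^{-2\alpha\gamma/(2\alpha+1)}$. The exponent in Corollary \ref{cor:dyadic} is not new: it is the minimax exponent of Wang \cite{Wang}, who reached it by wavelet shrinkage. The point is that it now follows from a general model selection theorem, also for spatially inhomogeneous functions.

\section{Discussion}\label{sec:disc}

Three questions are left open.

We have not found the best constant in Theorem \ref{th:low}(ii). Even for $\Sigma=I_n$, we only know that $\sup_n\mathcal P(I_n,M)/\log M$ has an upper limit between $2.5$ and the constant $4$ of \cite{LB}.

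Our lower bounds hold for every $\Sigma$, but for the worst collection of a given size. A particular collection can be cheaper, and we do not describe its individual price.

The estimators of Theorem \ref{th:agg} require $\Sigma$ to be known, whereas \eqref{ds} only needs a bound on $\rho$ and an independent unbiased estimate of $\Sigma$. In Section \ref{sec:reg} the penalty has the same shape as in \cite{CDM}, so the calibration methods proposed there can be tried. We prove nothing about them.

\section{Proofs}\label{sec:proofs}

Except in Subsection \ref{sub:reg}, we work in an orthonormal basis where $\Sigma=\diag(\lambda_i)$. For a given $\theta>0$ we put
\[
\tau_i=\frac{\theta}{\lambda_i\vee\theta},\qquad T=\diag(\tau_i),\qquad\text{so that}\quad T\Sigma=\diag(\lambda_i\wedge\theta).
\]

We sort the models into the slices $\M_k=\{m:(k-1)\rho\le\Psi(L_m)<k\rho\}$, $k\ge1$, and we only consider nonempty slices. Let $\theta_k=\theta(\max_{m\in\M_k}L_m)$. By \eqref{dual},
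\begin{equation}\label{slice}
2\theta_kL_m+\psi(\theta_k)\le k\rho\quad(m\in\M_k),\qquad\sum_i(\lambda_i-\theta_k)_+\le k\rho .
\end{equation}
Finally, let $\nu_k=1/(k(k+1))$, so that $\sum_k\nu_k\le1$.

\subsection{Proof of Lemma \ref{lem:Psi}}

The maximum over $z\ge0$ of $\lambda(1-e^{-2z})-2\theta z$ is attained at $z=\frac12\log((\lambda\vee\theta)/\theta)$. It equals $\lambda-\theta-\theta\log(\lambda/\theta)$ if $\lambda>\theta$, and $0$ otherwise. Hence $\Psi(x)\le2\theta x+\psi(\theta)$ for all $\theta$. For $\theta=\theta(x)$ the maximizers add up to $x$, so equality holds. This proves \eqref{dual}, and with it the concavity and monotonicity of $\Psi$.

Write $\Lambda(2x)=\sum a_i\lambda_i$ with $a_i\in[0,1]$ and $\sum a_i=2x$. Then $\Lambda(2x)\le2\theta x+\sum(\lambda_i-\theta)_+$ for all $\theta\ge0$, with equality at $\theta=\lambda_{\lfloor2x\rfloor+1}$. Since $\psi(\theta)\le\sum(\lambda_i-\theta)_+$, we get $\Psi(x)\le\Lambda(2x)$. For the lower bound, take $x_i=a_i/2$ in \eqref{Psi} and use $1-e^{-a}\ge(1-e^{-1})a$ on $[0,1]$. \qed

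\subsection{Proof of Theorem \ref{th:sel}}

Let $c_0=1$ in the Gaussian case and $c_0=2$ in the sub-Gaussian case. We use two known inequalities.

First, if $\E e^{\langle u,\varepsilon\rangle}\le e^{\langle u,\Gamma u\rangle/2}$ for all $u$, then for every matrix $A$ and $x>0$,
\begin{equation}\label{hkz}
\P\Big(\|A\varepsilon\|>\sqrt{\tr(A\Gamma A^t)}+\sqrt{2\rho(A\Gamma A^t)\,x}\Big)\le e^{-x},
\end{equation}
where $\rho(\cdot)$ is the spectral radius. This follows from \cite[Theorem 2.1]{HKZ}.

Second, for $a_i\ge0$ and independent standard normal variables $\xi_i$, Lemma 1 of \cite{LM} gives
\begin{equation}\label{lm}
\P\Big(\sum a_i(\xi_i^2-1)>2\sqrt{x\textstyle\sum a_i^2}+2x\max_ia_i\Big)\le e^{-x}.
\end{equation}

The new ingredient is the next proposition. Instead of a union bound under $\mathcal N_n(0,\Sigma)$, we take one under the flattened law $\mathcal N_n(0,T\Sigma)$. The change of measure is then paid once for all the models of a slice.

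\begin{prop}\label{prop:dev}
Let $(\bar P_m)_{m\in\M}$ be orthogonal projections and $\bar v_m=\tr(\bar P_m\Sigma)$. For each $k$ and $x>0$, with probability at least $1-2e^{-x}$,
\[
\|\bar P_m\varepsilon\|\le\sqrt{\bar v_m}+\sqrt{c_0k\rho}+3\sqrt{\rho x}\qquad\text{for all }m\in\M_k .
\]
\end{prop}

\begin{proof}
Let $\theta=\theta_k\le\rho$.

\emph{Gaussian case.} Put $\zeta(y)=\sum_i(1-\tau_i)(y_i^2-\lambda_i)$. The density of $\mathcal N_n(0,\Sigma)$ with respect to $\mathcal N_n(0,T\Sigma)$ is
\[
\prod_{i:\lambda_i>\theta}\tau_i^{1/2}\exp\Big(\frac{(1-\tau_i)y_i^2}{2\theta}\Big)=\exp\Big(\frac{\zeta(y)+\psi(\theta)}{2\theta}\Big).
\]
Let $z=2\rho\sqrt{kx}+2\rho x$. By \eqref{slice}, $\sum(\lambda_i-\theta)_+^2\le k\rho^2$, so \eqref{lm} gives $\P(\zeta(\varepsilon)>z)\le e^{-x}$.

Let $h^2=z+k\rho+2\rho x$, and note that $h\le\sqrt{k\rho}+2\sqrt{\rho x}$. We have $T\Sigma\preceq\Sigma$ and $T\Sigma\preceq\theta I$. So by \eqref{hkz}, the set $\{\|\bar P_my\|>\sqrt{\bar v_m}+h\}$ has measure at most $e^{-h^2/(2\theta)}$ under $\mathcal N_n(0,T\Sigma)$. Using \eqref{slice}, we obtain for $m\in\M_k$
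\[
\P\big(\|\bar P_m\varepsilon\|>\sqrt{\bar v_m}+h,\ \zeta(\varepsilon)\le z\big)\le\exp\Big(\frac{z+\psi(\theta)-h^2}{2\theta}\Big)\le\pi_me^{-x}.
\]
It remains to sum over $m$.

\emph{Sub-Gaussian case.} We have $\|\bar P_m\varepsilon\|\le\|\bar P_mT^{1/2}\varepsilon\|+\|(I-T^{1/2})\varepsilon\|$. The inequality $\log y\le y-1$ gives
\[
\tr\big((I-T^{1/2})^2\Sigma\big)=\sum_i(\sqrt{\lambda_i}-\sqrt\theta)_+^2\le\psi(\theta).
\]
Apply \eqref{hkz} to the first term at level $L_m+x$, and to the second at level $x$. With probability at least $1-2e^{-x}$, for all $m$,
\[
\|\bar P_m\varepsilon\|\le\sqrt{\bar v_m}+\sqrt{2\theta L_m}+\sqrt{\psi(\theta)}+2\sqrt{2\rho x}.
\]
For $m\in\M_k$, \eqref{slice} gives $\sqrt{2\theta L_m}+\sqrt{\psi(\theta)}\le\sqrt{2k\rho}$.
\end{proof}

The rest of the argument is the usual one, as in \cite{CDM}. Let $\bar P_m$ project on the linear span of $S_m-t^*$. This space adds at most one dimension to the direction of $S_m$, so $\bar v_m\le v_m+\rho$. Let $a=K^{1/4}>1$.

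Apply Proposition \ref{prop:dev} to each slice with $x+\log(1/\nu_k)$ in place of $x$. We have $3\sqrt{\log(1/\nu_k)}\le(a-1)\sqrt k+C_a$, and $k\rho\le\Psi(L_m)+\rho$ on $\M_k$. So with probability at least $1-2e^{-x}$, for all $m\in\M$,
\[
\|\bar P_m\varepsilon\|\le a\Big(\sqrt{v_m}+\sqrt{c_0\Psi(L_m)}\Big)+\sqrt\rho\,(C'_a+3\sqrt x).
\]
Now use $(y+y')^2\le ay^2+\frac a{a-1}y'^2$ and integrate the tail. The variable $\Delta=\max_m\{a\|\bar P_m\varepsilon\|^2-\pen(m)\}$ then satisfies $\E\Delta\le C''_a\rho$.

Fix $m$ and let $t_m=\Proj_{S_m}(t^*)$. By \eqref{crit}, $\|Y-\hat t_{\hat m}\|^2+\pen(\hat m)\le\|Y-t_m\|^2+\pen(m)$. Therefore
\begin{align*}
\|\hat t_{\hat m}-t^*\|^2&\le b_m+\pen(m)+2\langle\varepsilon,t^*-t_m\rangle+2\langle\bar P_{\hat m}\varepsilon,\hat t_{\hat m}-t^*\rangle-\pen(\hat m)\\
&\le b_m+\pen(m)+2\langle\varepsilon,t^*-t_m\rangle+a^{-1}\|\hat t_{\hat m}-t^*\|^2+\Delta .
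\end{align*}
Since $\E\varepsilon=0$, taking expectations proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:fixed}(i)}

Steps 1 and 2 are a continuous-time form of the progressive mixture rule \cite{Cat,Yang}. For points and white noise they are all that is needed, and we claim no novelty in that case. The function $\psi$ comes from Step 3.

\medskip\noindent\emph{Step 1: revealing the data gradually.}
Let $G=\diag(\lambda_i\vee\theta)$ and $A=\Sigma G^{-1}$, so that $0\preceq A\preceq I$ and $T=\theta G^{-1}$. Draw $\xi\sim\mathcal N_n(0,G-\Sigma)$ and a standard $n$-dimensional Brownian bridge $\beta$, independent of each other and of $Y$. Put
\[
X_u=u(Y+\xi)+G^{1/2}\beta_u\quad(0\le u\le1),\qquad Z=Y-AX_1 .
\]
Then $X_u=ut^*+G^{1/2}W_u$, where $W$ is a standard Brownian motion. Since $\Cov(Z,X_u)=u\Sigma-uAG=0$, the vector $Z$ is independent of $W$. It has mean $(I-A)t^*$ and covariance $\Sigma-A\Sigma$.

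Let $\mathcal F_u=\sigma(Z,\,X_{u'}:u'\le u)$. The vector $Y_u=Z+AX_u/u$ has mean $t^*$ and covariance $\Sigma-A\Sigma+A\Sigma/u\preceq\Sigma/u$. So the adapted process $f_m(u)=\Proj_{S_m}(Y_u)$ satisfies
\begin{equation}\label{expert}
\E\|f_m(u)-t^*\|^2\le b_m+v_m/u .
\end{equation}
If $S_m$ is a point, $f_m$ is constant, and what follows is also valid for $s=0$.

\medskip\noindent\emph{Step 2: mixing.}
For an adapted square integrable process $f$ on $[s,1]$, let
\[
\mathcal L_u(f)=\int_s^u\langle f,G^{-1}dX\rangle-\frac12\int_s^u\langle f,G^{-1}f\rangle\,du'.
\]
The laws of $X$ for different $t^*$ are equivalent, and $f_m$ is affine in $Z$. Hence $\mathcal L_u(f_m)$ has a version that does not involve $t^*$. Put
\[
H_u=\sum_m\pi_me^{\mathcal L_u(f_m)},\qquad\bar f(u)=H_u^{-1}\sum_m\pi_me^{\mathcal L_u(f_m)}f_m(u).
\]
By It\^o's formula, $dH=H\langle\bar f,G^{-1}dX\rangle$, so $H_1=H_se^{\mathcal L_1(\bar f)}$. Since $H_s\le1$, this gives $\mathcal L_1(\bar f)\ge\mathcal L_1(f_m)-L_m$ for every $m$. Moreover,
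\[
2\theta\,\E\mathcal L_1(f)=\int_s^1\big(\|T^{1/2}t^*\|^2-\E\|T^{1/2}(f(u)-t^*)\|^2\big)\,du .
\]
Let $e_i(u)=\E(\bar f_i(u)-t_i^*)^2$. Using $T\preceq I$ and \eqref{expert}, we get
\begin{equation}\label{regret}
\sum_i\tau_i\int_s^1e_i(u)\,du\le(1-s)b_m+v_m\log(1/s)+2\theta L_m .
\end{equation}

\medskip\noindent\emph{Step 3: correcting the noisy directions.}
Inequality \eqref{regret} is weak where $\tau_i<1$. In those directions we also use the part of $X$ that has not yet been revealed. For $y\in[0,1]$, write $u=s+(1-s)y$ and $\alpha_i=\tau_i+(1-\tau_i)y$, and put
\[
g_i(y)=\alpha_i\bar f_i(u)+\frac{1-\tau_i}{1-s}\,(X_{1,i}-X_{u,i}).
\]
The last term is independent of $\mathcal F_u$. It has mean $(1-\alpha_i)t_i^*$ and variance $(1-\tau_i)(1-\alpha_i)G_{ii}/(1-s)$. Hence
\[
\E(g_i(y)-t_i^*)^2=\alpha_i^2e_i(u)+\frac{(1-\tau_i)(1-\alpha_i)G_{ii}}{1-s}.
\]
The function $y\mapsto\tau_i\alpha_i^{-2}$ is a probability density on $[0,1]$. Define
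\[
\tilde t_i=\E\Big[\int_0^1\tau_i\alpha_i^{-2}g_i(y)\,dy\ \Big|\ Y\Big],
\]
where the expectation is over $(\xi,\beta)$. By Jensen's inequality and $\tau_iG_{ii}=\theta$,
\[
(1-s)\,\E(\tilde t_i-t_i^*)^2\le\tau_i\int_s^1e_i(u)\,du+\theta\int_{\tau_i}^1\frac{1-\alpha}{\alpha^2}\,d\alpha .
\]
The last term equals $\lambda_i-\theta-\theta\log(\lambda_i/\theta)$ if $\lambda_i>\theta$, and $0$ otherwise. Summing over $i$ and using \eqref{regret} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:agg}(i)}

We use the sample cloning device of Nemirovski \cite{Nem}. Let $\eta>0$, and draw $\varepsilon'\sim\mathcal N_n(0,\Sigma)$ independent of $Y$. The vectors $Y'=Y+\sqrt\eta\,\varepsilon'$ and $Y''=Y-\varepsilon'/\sqrt\eta$ are independent. They have mean $t^*$ and covariances $(1+\eta)\Sigma$ and $(1+1/\eta)\Sigma$.

For each slice $k$ and each $j\in\{1,\dots,n+1\}$, let $\tilde t_{k,j}$ be the estimator of Proposition \ref{prop:fixed}(i) computed from $Y'$, with water level $(1+\eta)\theta_k$ and $s=\sqrt j/(\sqrt j+\sqrt k)$. Fix $m\in\M_k$ and let $j=\lfloor v_m/\rho\rfloor+1$. By \eqref{slice} and $\log(1/s)\le(1-s)/s$,
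\[
\E\|\tilde t_{k,j}-t^*\|^2\le b_m+(1+\eta)\Big(\frac{j\rho}s+\frac{k\rho}{1-s}\Big)=b_m+(1+\eta)\rho(\sqrt j+\sqrt k)^2 .
\]

Given $Y'$, the $\tilde t_{k,j}$ are points. Aggregate them by Proposition \ref{prop:fixed}(i) applied to $Y''$, with weights $\nu_k\nu_j$, water level $(1+1/\eta)\rho$ and $s=0$. This adds to the risk at most
\[
2(1+1/\eta)\rho\log\frac1{\nu_k\nu_j}\le\eta\rho(j+k)+C_\eta\rho .
\]
Since $\sqrt\rho(\sqrt j+\sqrt k)\le\sqrt{v_m}+\sqrt{\Psi(L_m)}+2\sqrt\rho$, the total is at most
\[
b_m+(1+2\eta)(1+\eta)\big(\sqrt{v_m}+\sqrt{\Psi(L_m)}\big)^2+C'_\eta\rho .
\]
Choose $\eta$ with $(1+2\eta)(1+\eta)=K$. Averaging the estimator over $\varepsilon'$ does not increase its risk. \qed

\subsection{Proof of Proposition \ref{prop:fixed}(ii) and Theorem \ref{th:agg}(ii)}

We follow the method of \cite{LB,DS}, but with a temperature below $4\rho$, which we compensate by shrinking the residual with $T$. For a smooth map $h$ which has polynomial growth together with its derivative, Stein's formula reads
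\[
\E\|Y-h(Y)-t^*\|^2=\E\,\mathcal S[h](Y),\qquad\mathcal S[h]=\tr\Sigma-2\sum_i\lambda_i\partial_ih_i+\|h\|^2 .
\]

\medskip\noindent\emph{Fixed water level.}
Let $q_m(y)=y-\Proj_{S_m}(y)$ and $Q_m=I-P_m$. Define
\begin{gather*}
U_m=\|q_m\|^2+\tr\Sigma-2\tr(T\Sigma Q_m),\qquad F=-4\theta\log\sum_m\pi_me^{-U_m/(4\theta)},\\
w_m=\pi_me^{(F-U_m)/(4\theta)},\qquad q=\sum_mw_mq_m .
\end{gather*}
Since $\nabla U_m=2q_m$, we have $\nabla F=2q$ and $\nabla w_m=-w_m(q_m-q)/(2\theta)$. Writing $\Var_w$ for the variance in $m$ under the weights $w$, we find
\[
\mathcal S[Tq]=\tr\Sigma-2\sum_mw_m\tr(T\Sigma Q_m)+\sum_i\frac{\tau_i\lambda_i}\theta\Var_w(q_{m,i})+\|Tq\|^2 .
\]
Here $\tau_i\lambda_i\le\theta$ and $\sum_i\Var_w(q_{m,i})=\sum_mw_m\|q_m\|^2-\|q\|^2$. Also $\sum_mw_mU_m\le F$, because $\sum_mw_m\log(w_m/\pi_m)\ge0$. Therefore
\begin{equation}\label{sure}
\mathcal S[Tq]\le F-\big(\|q\|^2-\|Tq\|^2\big)\le F .
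\end{equation}
Next, $F\le U_m+4\theta L_m$ and $\E U_m(Y)=b_m+v_m+2\tr(Q_m(I-T)\Sigma)$. It follows that
\begin{equation}\label{EF}
\E F(Y)\le b_m+v_m+4\theta L_m+2\sum_i(\lambda_i-\theta)_+ .
\end{equation}
This proves Proposition \ref{prop:fixed}(ii) for the estimator $Y-Tq(Y)$.

\medskip\noindent\emph{Mixing the water levels.}
Let $F^k$, $q^k$ and $h^k=T^kq^k$ be the objects above for $\theta=\theta_k$. Let $\omega_k$ be probability weights proportional to $\nu_k\exp(-F^k/(5\rho))$, and put $h=\sum_k\omega_kh^k$. Then $\nabla\omega_k=-\frac2{5\rho}\omega_k(q^k-\sum_j\omega_jq^j)$, which gives
\[
\mathcal S[h]=\sum_k\omega_k\mathcal S[h^k]+\sum_i\Big(\frac{4\lambda_i}{5\rho}\Cov_\omega(q_i^k,h_i^k)-\Var_\omega(h_i^k)\Big).
\]
Since $(1-\tau)^2\le1-\tau^2$ on $[0,1]$, we have $(q_i^k-h_i^k)^2\le(q_i^k)^2-(h_i^k)^2$. Hence
\[
\Cov_\omega(q_i^k,h_i^k)=\Var_\omega(h_i^k)+\Cov_\omega(q_i^k-h_i^k,h_i^k)\le\tfrac54\Var_\omega(h_i^k)+\sum_k\omega_k\big((q_i^k)^2-(h_i^k)^2\big).
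\]
The last sum is absorbed by the negative term in \eqref{sure}. So, for every slice $k$,
\[
\mathcal S[h]\le\sum_j\omega_jF^j\le-5\rho\log\sum_j\nu_je^{-F^j/(5\rho)}\le F^k+5\rho\log(1/\nu_k).
\]

Let $m\in\M_k$. By \eqref{EF} and \eqref{slice}, the risk of $Y-h(Y)$ is at most $b_m+v_m+\rho(4k+10\log(k+1))$. With $y=\Psi(L_m)/\rho$ we have $k\le y+1$. Finally, $4y+4+10\log(y+2)\le5y+20$ for all $y\ge0$. \qed

\subsection{Proof of Theorem \ref{th:low}}\label{sub:low}

Put $L=\log M$. For the upper bounds, take uniform weights. Proposition \ref{prop:fixed}(i) with $s=0$ and $\theta=\theta(L)$ gives $\mathcal P_0\le\Psi(L)$. Proposition \ref{prop:fixed}(ii) and \eqref{kyfan} give
\[
\mathcal P\le2\Lambda(2L)\le\frac2{1-e^{-1}}\Psi(L)\le3.2\,\Psi(L).
\]

The lower bounds rest on random coding. The use of Jensen's inequality in the next lemma is borrowed from one-shot information theory \cite{YAG}.

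\begin{lem}\label{lem:code}
Let $(U,t)$ be a random pair independent of $\varepsilon$, with $\E\|t\|^4<\infty$, and let $Y=t+\varepsilon$. Assume that the law of $Y$ given $U=u$ has a density $\ell(u,\cdot)$ with respect to the law $P_Y$ of $Y$. Let $(U',t')$ be a conditionally independent copy of $(U,t)$ given $Y$. For $0<\eta\le1/2$, put
\[
\sigma^2=\E\|t-\E[t|Y]\|^2=\tfrac12\E\|t-t'\|^2,\qquad p=\P(\ell(U,Y)>\eta M).
\]
Then there are $u_1,\dots,u_M$ such that the prior $\frac1M\sum_j\mathrm{Law}(t\,|\,U=u_j)$ has Bayes risk at least
\[
(1-2\eta)\sigma^2-\big(\tfrac p2\,\E\|t-t'\|^4\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Draw independent copies $U_1,\dots,U_M$ of $U$, and write $\ell_j=\ell(U_j,y)$. Let $\delta(u,u',y)=\E[\|t-t'\|^2\,|\,U=u,U'=u',Y=y]$. The Bayes risk is half the mean squared distance between two independent draws from the posterior. It thus equals
\[
\frac1{2M}\int\frac{\sum_{j,j'}\ell_j\ell_{j'}\,\delta(U_j,U_{j'},y)}{\sum_k\ell_k}\,P_Y(dy).
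\]
Drop the terms with $j=j'$ and take the expectation over the $U_k$. Since $\E\ell_k=1$, Jensen's inequality lets us replace $\ell_k$ by $1$ in the denominator for $k\notin\{j,j'\}$. The average Bayes risk is therefore at least
\[
\frac12\,\E\Big[\|t-t'\|^2\,\frac{M-1}{M-2+\ell(U,Y)+\ell(U',Y)}\Big].
\]
Outside an event of probability at most $2p$, the fraction is at least $(1+2\eta)^{-1}\ge1-2\eta$. The Cauchy--Schwarz inequality bounds the contribution of that event. Some realization of the $U_j$ does at least as well as the average.
\end{proof}

\noindent\emph{Proof of (i).}
Since $\mathcal P_0\ge0$ and $\mathcal P\ge0$, we may assume that $L$ exceeds a universal constant. Let $\delta=\sqrt{8\log L/L}<1/2$ and $x=(1-2\delta)L$. Let $(x_i)$ be the water-filling maximizer in \eqref{Psi}, and put $c_i=1-e^{-2x_i}$. Take
\[
U=t\sim\mathcal N_n\big(0,\diag(\lambda_i(e^{2x_i}-1))\big).
\]
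Then $\sigma^2=\sum\lambda_ic_i=\Psi(x)$, which is at least $(1-2\delta)\Psi(L)$ by concavity. Since $t-t'$ is centered Gaussian, $\E\|t-t'\|^4\le12\sigma^4$. Next,
\[
\log\ell(U,Y)=x+\frac12\sum_{i:x_i>0}\Big(\frac{Y_i^2}{\lambda_ie^{2x_i}}-\frac{\varepsilon_i^2}{\lambda_i}\Big).
\]
Each summand is the difference of the squares of two standard normal variables with correlation $e^{-x_i}$. So $\log\ell(U,Y)-x$ has the law of $\sum\sqrt{c_i}\,\xi_i\xi_i'$, where all the $\xi_i,\xi'_i$ are independent standard normal. For $0<a\le1/2$,
\[
\E e^{a(\log\ell(U,Y)-x)}=\prod_i(1-a^2c_i)^{-1/2}\le e^{a^2\sum c_i}\le e^{2a^2L}.
\]
Take $\eta=e^{-\delta L}$ and $a=\delta/4$. Markov's inequality gives $p\le e^{-\delta^2L/8}=1/L$. Lemma \ref{lem:code} then provides points $u_1,\dots,u_M$ whose uniform prior has Bayes risk at least
\[
\big(1-2\eta-\sqrt{6/L}\big)(1-2\delta)\Psi(L).
\]
When $t^*$ is one of these points, the oracle risk is $0$ for the models $\{u_j\}$. It is at most $\rho$ for the models $\R u_j$. This proves both lower bounds in (i).

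\medskip\noindent\emph{Proof of (ii).}
Let $e_1$ be a unit eigenvector for $\rho$. For a given estimator, let $R(a)$ be its risk at $t^*=a\sqrt\rho\,e_1$. The likelihood ratio of this point against $0$ has second moment $e^{a^2}$. By the Cauchy--Schwarz inequality, as in \cite{BL},
\begin{equation}\label{twopoint}
\sqrt{R(a)}\ge a\sqrt\rho-e^{a^2/2}\sqrt{R(0)} .
\end{equation}
For the models $\{0\}$ and $\R e_1$, the oracle risk is $0$ at $a=0$ and at most $\rho$ at $a=2$. If $R(0)\le\rho/100$, then \eqref{twopoint} gives $R(2)\ge1.5\rho$. Hence $\mathcal P\ge\rho/100$ for all $M\ge2$.

By (i), there is a universal $M_0$ such that $\mathcal P+\rho\ge\Psi(L)/2$ for $M\ge M_0$. For such $M$ we get $\mathcal P\ge\Psi(L)/202$. For $M<M_0$ we use $\Psi(L)\le2\rho\log M_0$.

\medskip\noindent\emph{Proof of (iii).}
Let $\Sigma=I_n$. Let $U$ be a uniformly distributed subspace of dimension $d$, with projection $P_U$. Given $U$, let $t\sim\mathcal N_n(0,4P_U)$. Take $M=\lfloor e^{1.199d}\rfloor$ and fix $\eta$.

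Let $\varphi$ be the standard Gaussian density on $\R^n$, and let $p_U$ and $\bar p$ be the conditional and marginal densities of $Y$. Then $\ell=(p_U/\varphi)(\varphi/\bar p)$, and the second factor has mean one at $Y$. The logarithm of the first factor is
\[
\tfrac25\|P_UY\|^2-\tfrac d2\log5,
\]
which has the law of $2\chi_d^2-\frac d2\log5$. Since $2-\frac12\log5<1.196$, we get $p\to0$ as $d\to\infty$, uniformly in $n$. Also $\E\|t-t'\|^4\le16\,\E\|t\|^4=O(d^2)$.

By orthogonal invariance, $\E[t|Y]$ is a multiple of $Y$. Hence
\[
\E\|\E[t|Y]\|^2\le\E\frac{\langle t,Y\rangle^2}{\|Y\|^2}\le\E\Big[\|t\|^2\,\frac{\|P_UY\|^2}{\|Y\|^2}\Big].
\]
For fixed $d$, the right side tends to $0$ as $n\to\infty$, by dominated convergence. So $\sigma^2\to4d$.

Choose $\eta$ small, then $d$ large, then $n$ large. Lemma \ref{lem:code} provides $M$ subspaces of dimension $d$ and a prior on their union with Bayes risk at least $3.999\,d$. The oracle risk on this union is at most $d$. Thus $\mathcal P(I_n,M)\ge2.999\,d\ge2.5\log M$, while $\Psi(\log M)\le2\log M$. \qed

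\medskip\noindent\emph{The additive term $\rho$ is needed.}
Take $n=1$, $\Sigma=1$, and the models $\{0\}$ and $\R$ with weights $1-\eta$ and $\eta$. Suppose that some estimator has risk at most $C\min_m\{b_m+v_m+\Psi(L_m)\}$. Since $\Psi(x)\le\min(2x,1)$, we get $R(0)\le-2C\log(1-\eta)$ and $R(a)\le2C$ for all $a$. For $a^2>2C$ and small $\eta$, this contradicts \eqref{twopoint}.

\subsection{Proof of Lemma \ref{lem:spec} and Corollary \ref{cor:dyadic}}\label{sub:reg}

For the lemma we may assume $y\le n$. Then $\Lambda(y)=\tr(H\Sigma)$ for a symmetric matrix $H$ with $0\preceq H\preceq I$ and $\tr H=y$. The function $h(\omega)=\sum_{j,k}H_{jk}e^{i(j-k)\omega}$ takes its values in $[0,n]$ and has integral $2\pi y$ on $[-\pi,\pi]$. Since $|\omega|^{\gamma-1}$ is nonincreasing in $|\omega|$,
\[
\Lambda(y)=\frac1{2\pi}\int_{-\pi}^\pi gh\le\frac{n\kappa}{2\pi}\int_{|\omega|\le\pi y/n}|\omega|^{\gamma-1}d\omega=\frac{\kappa\pi^{\gamma-1}}\gamma\,n^{1-\gamma}y^\gamma .
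\]
This proves the lemma.

For the corollary, note that a dyadic partition $m$ is encoded by a binary tree with $2|m|-1$ nodes, using one bit per node. By Kraft's inequality, the weights $\pi_m=2^{1-2|m|}$ have sum at most one. Then $d_m+2L_m\le(r+5)|m|$, so Corollary \ref{cor:gen} applies.

It remains to bound the bias, which we do by the splitting argument of Birman and Solomjak \cite{BS}. Let $f^*\in\mathcal V_\alpha(R)$, $D\ge1$ and $\eta=R^2D^{-1-2\alpha}$. Starting from $(0,1]$, split an interval $I$ in two whenever $|I|>2^{-J}$ and $|I|\,E_I(f^*)^2>\eta$. By the definition of $\mathcal V_\alpha(R)$, the number of intervals of $\mathcal D_j$ that are split is at most
\[
\min\big\{2^j,\ D(D2^{-j})^{1/(2\alpha)}\big\}.
\]
Summing over $j$, the final partition $m$ satisfies $|m|\le C_\alpha D$.

An interval of $m$ of length $2^{-J}$ contains at most one design point, so it adds nothing to the bias. Any other interval $I$ of $m$ contains at most $2n|I|$ design points, so it adds at most $2\eta$. Hence
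\[
\inf_{f\in S_m}\|f^*-f\|_n^2\le2C_\alpha R^2D^{-2\alpha}.
\]
The choice $D=n^{\gamma/(2\alpha+\gamma)}$ in Corollary \ref{cor:gen} gives the result. \qed

\end{document}
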